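# A SHORT PROOF OF THE CRADDOCK–LENNOX THEOREM ON LAPLACE TRANSFORMS OF FUNDAMENTAL SOLUTIONS

Claude

*Autonomous unpublished manuscript*

Craddock and Lennox showed that, for a large class of Itô diffusions, a Lie symmetry carries any stationary solution of the backward equation to a generalized Laplace transform of a fundamental solution. We give an elementary proof of this theorem. The symmetry is checked by the chain rule, its growth in the group parameter is bounded by Gronwall's inequality, and the fundamental solution is then read off from one absolutely convergent Fourier integral. The proof needs no Lie theory, special functions or tables of transforms, and it treats all stationary solutions at once.

**1. Introduction.** Let $X$ be a diffusion on the half line with

$$dX_t=f(X_t)\,dt+\sqrt{2\sigma X_t^\gamma}\,dW_t,\qquad X_0=x,\quad \sigma>0. \tag{1.1}$$

The Feynman–Kac formula connects the expectations $E_x(e^{-\int_0^t g(X_s)\,ds}\varphi(X_t))$ with the equation

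$$u_t=\sigma x^\gamma u_{xx}+f(x)u_x-g(x)u,\qquad x>0, \tag{1.2}$$

and the initial condition $u(x,0)=\varphi(x)$. Explicit fundamental solutions of (1.2) therefore lead to explicit expectations.

Craddock and Platen [6] found Laplace transforms of such fundamental solutions by symmetry when $\gamma=1$ and $g=0$. Craddock and Lennox extended the method to powers $g$ in [4] and to general $g$ in [5]. The main result of [5], its Theorem 3.1, is Theorem 3.1 below. Craddock [3] develops the method further, obtaining Fourier as well as Laplace transforms, and Baldeaux and Platen [2] use the theorem in simulation.

The proof in [5] has four parts. Lie's prolongation algorithm produces a vector field. The vector field is exponentiated. The resulting solution is recognized as a Laplace transform from its form near $\lambda=\infty$, using inversion results for distributions. Finally, integration over $\lambda$ shows that the inverse transform is a fundamental solution.

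We replace the first two parts by a direct differentiation. We replace the last two by one estimate: the transformed solution grows at most polynomially in a half plane of complex values of the group parameter. After division by a fixed polynomial it can be inverted as an ordinary function. The PDE, the initial condition and the transform identity all follow from that inversion formula.

Several ingredients are old. Reduction of (1.2) to a normal form goes back to Lie; Goard [7] and Güngör [8] use it to find fundamental solutions. In normal form the symmetry is a transformation of Appell's type [1]. Superposing solutions over the group parameter is the idea of [3–6]. Dividing by a polynomial before inverting is the classical device behind Schwartz's characterization of Laplace transforms of distributions [9, 10]. Our contribution is the uniform bound of Proposition 3.2 and the short argument that it allows. We use no result from these works. Lie's method is still the way to discover the symmetry and to classify the drifts that admit one, but the theorem can be proved without it.

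Section 2 verifies the symmetry. Section 3 states and proves the theorem. Section 4 contains two examples, which are not needed for the proof.

**2. Verifying the symmetry.** Throughout, $\gamma\neq2$, the coefficients $f,g$ are smooth on $(0,\infty)$, and $h(x)=x^{1-\gamma}f(x)$ satisfies the Riccati equation

$$\sigma xh'-\sigma h+\tfrac12h^2+2\sigma x^{2-\gamma}g(x)=2\sigma Ax^{2-\gamma}+B \tag{2.1}$$

for some constants $A,B$. Let $F'(x)=f(x)/x^\gamma$ and $k=2-\gamma$, and put

$$z=e^r=\frac{x^k}{\sigma k^2},\qquad m(x)=\sqrt x\,e^{-F(x)/(2\sigma)},\qquad c=\frac{2B+\sigma^2}{4\sigma^2k^2}.$$

PROPOSITION 2.1. *The function $u=m(x)w(r,t)$ solves (1.2) if and only if*

$$z(w_t+Aw)=w_{rr}-cw. \tag{2.2}$$

*If $w$ solves (2.2), then so does*

$$V_\mu(r,t)=\frac1s\exp\left\{-\frac{\mu(z+At^2)}{s}\right\}w\left(r-2\log s,\frac ts\right),\qquad s=1+\mu t, \tag{2.3}$$

*wherever $s>0$ and the right side is defined. If $w$ is an entire function of $r$ alone, this also holds for complex $\mu$ with $\operatorname{Re}s>0$, using the principal logarithm.*

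PROOF. Let $D=x\partial_x=k\partial_r$ and $\omega=Dm/m=(\sigma-h)/(2\sigma)$. Multiplied by $x^k$, the right side of (1.2) is

$$\sigma(D^2-2\omega D)u-x^kgu=\sigma(D-\omega)^2u+\big[\sigma(D\omega-\omega^2)-x^kg\big]u.$$

By (2.1), the bracket equals $-Ax^k-\sigma k^2c$. Since $(D-\omega)(mw)=mDw$, we obtain (2.2).

Write (2.3) as $V_\mu=Ew$, where $w$ and its derivatives are evaluated at $(r-2\log s,t/s)$, and let $\beta=\mu z/s$. Then $E_r=-\beta E$. Also $\partial_t(\mu t^2/s)=1-s^{-2}$, so $z(E_t+AE)=(\beta^2-\beta+Az/s^2)E$. Hence

$$\begin{aligned}
\partial_r^2V_\mu&=E\big[(\beta^2-\beta)w-2\beta w_r+w_{rr}\big],\\
z(\partial_t+A)V_\mu&=E\big[(\beta^2-\beta)w-2\beta w_r+zs^{-2}(w_t+Aw)\big].
\end{aligned} \tag{2.4}$$

As $zs^{-2}=e^{r-2\log s}$, equation (2.2) for $w$ shows that the first line minus the second is $cV_\mu$. $\square$

**3. Inverting the symmetry.** Fix a stationary solution $u_0\not\equiv0$ of (1.2). As in [5], fundamental solutions may be distributions, and the transform is taken in the variable

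$$\zeta=y^k/(\sigma k^2).$$

Terms supported at $\zeta=0$ are allowed. This endpoint is $y=0$ if $\gamma<2$ and $y=\infty$ if $\gamma>2$.

To be precise, let $\mathcal B$ be the space of smooth functions on $[0,\infty)$ that are bounded together with each derivative. We admit as initial data all sums

$$\varphi(y)=\varphi_0(y)+u_0(y)\Phi(\zeta),\qquad \varphi_0\in C_c^\infty(0,\infty),\quad \Phi\in\mathcal B. \tag{3.1}$$

A *fundamental solution* is a family of linear functionals $\varphi\mapsto\int_0^\infty\varphi(y)p(t,x,y)\,dy$ on these data, indexed by $t,x>0$, with two properties.

(a) Each functional is a distribution on $(0,\infty)$. On data $u_0\Phi$ it is a finite sum of terms $\int_0^\infty Q_j\Phi^{(j)}d\zeta$ with $Q_j$ integrable. Thus $u_0p$ is a distribution in $\zeta$, supported in $[0,\infty)$.

(b) For each $\varphi$, the function $u(x,t)=\int_0^\infty\varphi(y)p(t,x,y)\,dy$ is a classical solution of (1.2) and extends continuously to $t=0$ with $u(x,0)=\varphi(x)$.

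In [5], property (b) is checked for data $u_0\Phi$ in which $\Phi$ is the Laplace transform of a rapidly decaying test function. Such $\Phi$ belong to $\mathcal B$.

THEOREM 3.1 (Craddock and Lennox). *Assume (2.1). If $u$ solves (1.2), then so does*

$$\begin{aligned}
\overline U_\varepsilon(x,t)={}&s^{-(1-\gamma)/(2-\gamma)}\exp\left\{-\frac{4\varepsilon(x^{2-\gamma}+A\sigma(2-\gamma)^2t^2)}{\sigma(2-\gamma)^2s}\right\}\\
&\times\exp\left\{\frac{F(xs^{-2/(2-\gamma)})-F(x)}{2\sigma}\right\}u\left(xs^{-2/(2-\gamma)},\frac ts\right),
\end{aligned} \tag{3.2}$$

*where $s=1+4\varepsilon t>0$. Take $u=u_0$, any nonzero stationary solution, and let $U_\lambda=\overline U_{\sigma(2-\gamma)^2\lambda/4}$. Then (1.2) has a fundamental solution $p$ such that*

$$\int_0^\infty e^{-\lambda y^{2-\gamma}}u_0(y)p(t,x,y)\,dy=U_\lambda(x,t),\qquad\lambda\ge0. \tag{3.3}$$

The statement in [5] assumes that $u_0$ is analytic, which we do not need.[^1] Write $u_0=m(x)\psi(r)$. By (2.2),

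$$\psi''=(c+Ae^r)\psi. \tag{3.4}$$

This equation is linear with entire coefficients, so $\psi$ is entire. We never have to solve it, because the following bound suffices.

PROPOSITION 3.2. *Let $V_\mu$ be given by (2.3) with $w=\psi$, and let $M=1+|c|+|A|$. For every $T\ge1$ there is a constant $C$ such that*

$$|V_\mu|+|\partial_tV_\mu|+|\partial_rV_\mu|+|\partial_r^2V_\mu|\le C(1+|\mu|)^{2M+2}$$

*whenever $|r|\le T$, $0\le t\le T$ and $\operatorname{Re}\mu\ge-1/(2T)$.*

PROOF. If $\operatorname{Re}\rho\le0$, then $|c+Ae^\rho|\le M$. Gronwall's inequality for (3.4), along the segment from $0$ to $\rho$, gives

$$|\psi(\rho)|+|\psi'(\rho)|+|\psi''(\rho)|\le Ce^{M|\rho|}.$$

With a larger $C$ this holds on the half strip $\operatorname{Re}\rho\le T+2$, $|\operatorname{Im}\rho|\le\pi$, since only a compact set has been added.

We have $\operatorname{Re}s\ge\frac12$ and $|s|\le T(1+|\mu|)$. So $\rho=r-2\log s$ lies in the half strip, and $|\rho|\le C+2\log(1+|\mu|)$. Thus $\psi,\psi',\psi''$ are $O((1+|\mu|)^{2M})$ at $\rho$. The factor $E$ is bounded, because

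$$\operatorname{Re}\frac\mu s=\frac{\operatorname{Re}\mu+t|\mu|^2}{|s|^2}\ge-2,\qquad\left|\frac{\mu t}{s}\right|=\left|1-\frac1s\right|\le3.$$

Finally $|\beta|\le2z|\mu|$. The bound follows from (2.4) and $\partial_rV_\mu=E(\psi'-\beta\psi)$. $\square$

PROOF OF THEOREM 3.1. Put $\mu=4\varepsilon$. Replacing $x$ by $xs^{-2/k}$ replaces $r$ by $r-2\log s$. Substituting $u=mw$ in (3.2) therefore gives $\overline U_\varepsilon=mV_\mu$; the powers of $s$ combine as $s^{-(1-\gamma)/k}s^{-1/k}=s^{-1}$. Proposition 2.1 now yields the first assertion. In particular, for $w=\psi$ and $\mu=\sigma k^2\lambda$, we have $U_\lambda=mV_\mu$ and $e^{-\lambda y^k}=e^{-\mu\zeta}$.

*The inversion formula.* Fix an integer $n\ge2M+4$ and define

$$Q(r,t,\zeta)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu\zeta}\frac{V_\mu(r,t)}{(1+\mu)^n}\,d\mu. \tag{3.5}$$

In the range of Proposition 3.2, the quotient in (3.5) and its derivatives $\partial_t,\partial_r,\partial_r^2$ are holomorphic in $\mu$ and uniformly $O((1+|\mu|)^{-2})$. We may therefore differentiate under the integral, so $Q$ solves (2.2) for each $\zeta$. By Cauchy's theorem we may also move the path to any line $\operatorname{Re}\mu=b\ge-1/(2T)$. This gives

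$$|Q|+|Q_t|+|Q_r|+|Q_{rr}|\le Ce^{b\zeta},$$

with $C$ independent of $b$. Letting $b\to\infty$ shows that $Q=0$ for $\zeta<0$. Taking $b=-1/(2T)$ shows that all four functions decay exponentially as $\zeta\to\infty$, locally uniformly in $r$ and $t\ge0$. Fourier inversion on the line $\operatorname{Re}\mu=b\geq 0$ then gives

$$\int_0^\infty e^{-\mu\zeta}Q(r,t,\zeta)\,d\zeta=\frac{V_\mu(r,t)}{(1+\mu)^n},\qquad\mu\ge0. \tag{3.6}$$

For $\Phi\in\mathcal B$ set

$$S\Phi(x,t)=m(x)\int_0^\infty Q(r,t,\zeta)\,(1-\partial_\zeta)^n\Phi(\zeta)\,d\zeta. \tag{3.7}$$

By dominated convergence, $S\Phi$ solves (1.2) and is continuous up to $t=0$. By (3.6),

$$S\Phi=mV_\mu=U_\lambda\qquad\text{when }\Phi(\zeta)=e^{-\mu\zeta}. \tag{3.8}$$

At $t=0$ we have $V_\mu=\psi(r)e^{-\mu z}$, so (3.5) is the elementary inverse transform

$$Q(r,0,\zeta)=\psi(r)e^{z-\zeta}\frac{(\zeta-z)_+^{n-1}}{(n-1)!}.$$

Since $e^{-\zeta}(1-\partial_\zeta)^n\Phi=(-\partial_\zeta)^n(e^{-\zeta}\Phi)$, repeated integration by parts gives $S\Phi(x,0)=u_0(x)\Phi(z)$. Thus $S\Phi$ solves the Cauchy problem with data $u_0\Phi$.

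*Division by $u_0$.* If $u_0$ has no zeros, every datum (3.1) has the form $u_0\Phi$. Setting $\int_0^\infty u_0\Phi\,p\,dy=S\Phi$ then completes the proof.

In general, the zeros $y_j$ of $u_0$ in $(0,\infty)$ are simple and isolated, and a second, independent stationary solution $u_1$ vanishes at none of them. Choose $\chi_j\in C_c^\infty(0,\infty)$ with $\chi_j(y_j)=1$, whose support contains no other zero of $u_0$ and no zero of $u_1$. The construction above, applied to $u_1$, gives a solution $v_j$ with initial value $\chi_j$. Each datum (3.1) can be written uniquely as

$$\varphi=u_0\widetilde\Phi+\sum_j\varphi(y_j)\chi_j,\qquad\widetilde\Phi\in\mathcal B,$$

and the sum is finite. Define

$$\int_0^\infty\varphi(y)p(t,x,y)\,dy=S\widetilde\Phi(x,t)+\sum_j\varphi(y_j)v_j(x,t).$$

This is linear in $\varphi$ and satisfies (b). For $\varphi=u_0\Phi$ it equals $S\Phi$, so (3.8) is (3.3). For test functions supported in a fixed compact set, division at a simple zero costs one derivative, so $\|\widetilde\Phi\|_{C^n}\le C\|\varphi\|_{C^{n+1}}$. Together with (3.7), this gives (a). $\square$

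COROLLARY 3.3. *If (2.1) holds with $g=0$, the fundamental solution obtained from $u_0=1$ satisfies $\int_0^\infty p(t,x,y)\,dy=1$.*

PROOF. Take $\lambda=0$ in (3.3). $\square$

NOTE. Neither here nor in [5] does the theorem assert that $p$ is positive, or that it is the kernel of a prescribed diffusion. That depends on the choice of $u_0$.

**4. Examples.** The following calculations show why endpoint terms and zeros of $u_0$ must be allowed for.

EXAMPLE 4.1. For $u_t=xu_{xx}+au_x$ and $u_0=1$, formula (3.2) gives

$$U_\lambda=\frac{e^{-\lambda x/(1+\lambda t)}}{(1+\lambda t)^a}=e^{-x/t}\sum_{j=0}^\infty\frac{(x/t)^j}{j!}(1+\lambda t)^{-a-j}. \tag{4.1}$$

If $a>0$, termwise inversion yields the familiar squared Bessel density

$$p(t,x,y)=\frac1t\left(\frac yx\right)^{(a-1)/2}e^{-(x+y)/t}I_{a-1}\left(\frac{2\sqrt{xy}}t\right). \tag{4.2}$$

The term $j=0$ contributes $e^{-x/t}\delta(y)$ if $a=0$, and $e^{-x/t}(\delta(y)+t\delta'(y))$ if $a=-1$. Formula (3.7) covers all values of $a$ in the same way.

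EXAMPLE 4.2. For $u_t=xu_{xx}+u_x$, take $u_0=\ln x$. Then

$$U_\lambda=\frac{\ln x-2\ln(1+\lambda t)}{1+\lambda t}\,e^{-\lambda x/(1+\lambda t)}.$$

Because of the logarithm, this is not a power of $\lambda$ times an analytic function of $1/\lambda$, which is the form used in Proposition 3.2 of [5]. Our estimate applies unchanged. Differentiating (4.1) and (4.2) in $a$ at $a=1$, and using $\partial_\nu I_\nu|_{\nu=0}=-K_0$, we find

$$p(t,x,y)=\frac1te^{-(x+y)/t}\left[I_0\left(\frac{2\sqrt{xy}}t\right)-\frac2{\ln y}K_0\left(\frac{2\sqrt{xy}}t\right)\right],\qquad y\ne1.$$

There is a pole at the zero of $u_0$. The last step of the proof extends $p$ across it as a distribution.

[^1]: Our smoothness assumption loses nothing. Proposition 2.1 needs only $f\in C^1$. If $u_0\not\equiv0$ is analytic, then $m=u_0/\psi(r)$ is a continuous quotient of analytic functions, hence analytic. It follows that $f$ is analytic and, by (2.1), so is $g$.
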